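\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
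\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Effective Chabauty--Kim bounds quadratic in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve of genus $g$ and rank $g$ to which the Chabauty--Kim method applies in depth 2, we show that each collection of local conditions contributes $O(g\,\#X(\F_p)+g^2)$ points to the Chabauty--Kim set. The bounds of Balakrishnan--Dogra and Betts have order $g^3\,\#X(\F_p)$. More generally, for fixed $p$ and $m$, a nonzero Coleman function of weight $m$ has $O(g^m)$ zeroes, and this order is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X/\Q$ be a smooth projective curve of genus $g\geq 2$ with a rational point, let $r$ be the Mordell--Weil rank of its Jacobian $J$, and let $p$ be a prime of good reduction. When $r<g$, Chabauty's argument \cite{Cha} places $X(\Q)$ among the zeroes of a $p$-adic abelian integral. Coleman \cite{Col} counted these zeroes: there are at most $\#X(\F_p)+2g-2$ if $p>2g$. Kim \cite{Kim05,Kim09} replaced abelian integrals by iterated ones, obtaining sets
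\[
X(\Q_p)_1\supset X(\Q_p)_2\supset\cdots\supset X(\Q)
\]
which can be finite when $r\geq g$. This paper is about the analogue of Coleman's count for these sets, and in particular about its dependence on the genus.

Put $\rho_f(J)=\rk\NS(J)+\rk\NS(J_{\overline\Q})^{c=-1}$, where $c$ is complex conjugation, and consider the statement
\begin{equation}\label{BK}
H^1_f\bigl(\Q,H^2_{\text{\'et}}((X\times X)_{\overline\Q},\Q_p(1))\bigr)=0,
\end{equation}
which is predicted by the Bloch--Kato conjectures. The first bound in depth 2 is due to Balakrishnan and Dogra \cite{BD19}, who assume one of the following.
\begin{itemize}
\item Condition A: $r=g$ and $\rho_f(J)>1$.
\item Condition B: $r=g$ and \eqref{BK} holds.
\end{itemize}
For odd $p$ they bound $\#X(\Q_p)_2$, and hence $\#X(\Q)$, by
\[
\kappa_p\Bigl(\prod_{v\in T_0}n_v\Bigr)\#X(\F_p)\,(16g^3+15g^2-16g+10),\qquad \kappa_p=1+\frac{p-1}{(p-2)\log p}.
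\]
Here $T_0$ is the set of bad primes, and the local constants $n_v$ are recalled in Section \ref{sec:CK}. For hyperelliptic curves with $p\neq 2g+1$ they obtain
\[
\kappa_p\Bigl(\prod_{v\in T_0}n_v\Bigr)\bigl((2g+2)\#X(\F_p)+2gw+8g^3+64g^2+20g+16\bigr),
\]
where $w$ is the number of Weierstrass points in $X(\F_p)$. Betts \cite{Bet} lowered the cubic in the first bound to $16g^3-12g+4$ and treated $p=2$; affine versions are in \cite{LLM}. For fixed $p$ we have $\#X(\F_p)=O(g)$, so these results give $O(g^4)\prod n_v$ in general and $O(g^3)\prod n_v$ for hyperelliptic curves. We obtain $O(g^2)\prod n_v$ for all curves.

\begin{Theorem}\label{main}
Suppose that $X$ satisfies Condition A or Condition B.
\begin{enumerate}
\item For every prime $p$ of good reduction,
\[
\#X(\Q)\leq\#X(\Q_p)_2<\Bigl(\prod_{v\in T_0}n_v\Bigr)\bigl(6(g+\log_p(5g))\,\#X(\F_p)+20g^2\bigr).
\]
\item If moreover $p>(g+1)^2$, then
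\[
\#X(\Q_p)_2\leq\Bigl(\prod_{v\in T_0}n_v\Bigr)\bigl((g+4)\,\#X(\F_p)+2(g-1)(g+1)^2\bigr),
\]
and $g+4$ may be replaced by $g+1$ if $p>(g+1)^3$.
\end{enumerate}
\end{Theorem}

Throughout, $\log_p$ is the real logarithm to base $p$. Part (1) is smaller than the general bounds of \cite{BD19,Bet} for all $g$ and $p$. The hyperelliptic bound is improved by part (2) when $p>(g+1)^2$, and by part (1) otherwise, since such curves have $\#X(\F_p)\leq 2p+2$.

By height methods, Yu, Yuan and Zhou \cite{YYZ} have proved that $\#X(\Q)\leq 10^{13}g^{11}$ when $r=g$. Their bound has no local factors, but it says nothing about $X(\Q_p)_2$. When the local factors are trivial we get a much smaller one.

\begin{Corollary}\label{cor}
Suppose that $X$ has good reduction at $3$ and potentially good reduction everywhere, and satisfies Condition A or Condition B for $p=3$. Then
\[
\#X(\Q)<20g^2+6(3g+4)(g+\log_3(5g)).
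\]
If $X$ is hyperelliptic, $3g+4$ may be replaced by $8$.
\end{Corollary}

The corresponding bound in \cite{BD19} is $24g^3+228g^2+120g+72$, for hyperelliptic curves only.

The proof of Theorem \ref{main} works in every depth. Betts attaches a weight to each Coleman function produced by Kim's method, and shows that a function of weight at most $m$ has at most $\kappa_p\#X(\F_p)(4g-2)^m\prod_{i=1}^{m-1}(c_i+1)$ zeroes, where the $c_i$ are the coefficients of a Hilbert series \cite[Theorem B and \S5]{Bet}. For the full fundamental group, the factor multiplying $\#X(\F_p)$ has order $g^{m(m+1)/2}$.

\begin{Theorem}\label{weight}
Let $m\geq2$. A nonzero Coleman function of weight at most $m$ on $X$ has at most
\[
3(6g)^{m-1}\bigl(\#X(\F_p)+2g\bigr)
\]
zeroes in $X(\Q_p)$.
\end{Theorem}

This may be substituted for the zero estimate in \cite[Theorem B]{Bet}. In depth 2 it lets us drop the hypothesis $r=g$.

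\begin{Corollary}\label{rank}
Suppose that $g\leq r<g+\rho_f(J)-1$, or that $g\leq r<g^2$ and \eqref{BK} holds. Then, with $m=2^{r-g+1}$,
\[
\#X(\Q_p)_2\leq 3(6g)^{m-1}\Bigl(\prod_{v\in T_0}n_v\Bigr)\bigl(\#X(\F_p)+2g\bigr).
\]
\end{Corollary}

This is polynomial in $g$ when $r-g$ is fixed. The bound worked out in \cite{Bet} for $r=g+1$ is superexponential in $g$.

On every curve there are Coleman functions of weight at most $m$ with more than $g^m$ zeroes. So for fixed $p$ and $m$ our zero estimates have the best possible order in $g$. Section \ref{sec:sharp} proves this and says what remains open. We do not claim that $X(\Q_p)_2$ itself is ever this large.

We now describe the proof. As in \cite{BD19,Bet}, we apply a differential operator which turns a Coleman function $G$ into an algebraic function, whose zeroes are counted by its degree. In weight 2 this amounts to finding an operator which kills the holomorphic differentials but not $dG$. The Wronskian does this with order $g$, but its coefficients have degree about $g^3$. We use instead an operator of order about $6g$ and degree about $20g^2$, obtained by taking residues against a section of a line bundle on $X\times X$ with poles along the diagonal. The main difficulty is to show that some such operator does not kill $dG$, even modulo a small power of $p$. If they all did, $dG$ would have a very good rational approximation along the diagonal. Differentiating that approximation would show that a nonzero de Rham class is zero.

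That raising the order of an operator can lower its degree from cubic to quadratic is known in symbolic computation \cite{BCLSS,CJKS}. The shape of our line bundle on $X\times X$ was suggested by Vojta's divisors \cite{Voj}, and differentiating a Pad\'e approximant is a classical device in transcendence theory. Our operators need not be `nice' in the sense of \cite{BD19}, so Section \ref{sec:zeroes} gives a Newton polygon argument that ignores the leading coefficient. The operators are constructed in Sections \ref{sec:general} and \ref{sec:large}.

\section{The Chabauty--Kim functions at depth 2}\label{sec:CK}

We follow the conventions of \cite[\S2]{BD21}. Fix a base point in $X(\Q)$. Let $U_2$ be the maximal 2-unipotent quotient of the $\Q_p$-unipotent \'etale fundamental group of $X_{\overline\Q}$, and let $V$ be its abelianisation. For $v\in T_0$ the Kummer map $X(\Q_v)\to H^1(\Q_v,U_2)$ has finite image \cite{KT}, whose size is $n_v$. A \emph{collection of local conditions} $\alpha$ is a choice of one element from each of these images.

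Let $U$ be a Galois-stable quotient of $U_2$ which surjects onto $V$, with kernel $U[2]$. The Selmer variety $\Sel(U)_\alpha$ parametrises the classes in $H^1(\Q,U)$ which are unramified outside $T_0\cup\{p\}$, crystalline at $p$, given by $\alpha$ at $T_0$, and whose image in $H^1(\Q,V)$ lies in $J(\Q)\otimes\Q_p$. With $j_p\colon X(\Q_p)\to H^1_f(\Q_p,U)$ the Kummer map at $p$, put
\[
X(\Q_p)_\alpha=j_p^{-1}\bigl(\loc_p\Sel(U_2)_\alpha\bigr).
\]
Then $X(\Q_p)_2$ is the union of the $\prod n_v$ sets $X(\Q_p)_\alpha$. Replacing $U_2$ by $U$ can only enlarge $X(\Q_p)_\alpha$.

\subsection{Weights}
Put $h_p=\dim H^1_f(\Q_p,U[2])$ and $h_\Q=\dim H^1_f(\Q,U[2])$. We use the following facts about the weight filtrations of Betts \cite[\S\S3, 4, 6]{Bet}; see \cite[\S6.3]{Bet} for the use of $r$ in place of the Selmer rank.
\begin{itemize}
\item $\cO(H^1_f(\Q_p,U))$ is a polynomial ring on $g$ generators of weight 1 and $h_p$ of weight 2.
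\item $\cO(\Sel(U)_\alpha)$ is a quotient, with the quotient filtration, of a polynomial ring on $r$ generators of weight 1 and $h_\Q$ of weight 2.
\item The map $\loc_p^*$ preserves the filtrations.
\item If $F\in\cO(H^1_f(\Q_p,U))$ is nonzero of weight at most $m$, then $F\circ j_p$ is a nonzero Coleman function of weight at most $m$.
\end{itemize}

\begin{Proposition}\label{input}
Under the hypotheses of Corollary \ref{rank}, each $X(\Q_p)_\alpha$ lies in the zero set of a nonzero Coleman function of weight at most $2^{r-g+1}$. In particular the weight is at most $2$ under Condition A or Condition B.
\end{Proposition}
\begin{proof}
Put $k=r-g+1$. By \cite[\S\S2.2, 2.3]{BD21}, we have $h_p-h_\Q=\rho_f(J)-1$ when $U[2]$ is the Artin--Tate part of $U_2[2]$, and $h_p-h_\Q\geq g(g-1)$ when $U=U_2$ and \eqref{BK} holds. So we may choose $U$ with $h_p-h_\Q\geq k$.

Lift the images under $\loc_p^*$ of the local generators to the global polynomial ring, respecting weights. After a linear change of the local generators of weight 2, at least $k$ of their lifts involve no variable of weight 2. We thus have $g+k=r+1$ polynomials in $r$ variables, $g$ of degree at most 1 and $k$ of degree at most 2. It suffices to find a nonzero relation of weight at most $2^k$ between them.

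This is clear if one of them is constant. Otherwise let $\delta_i$ be their degrees. Perron's theorem \cite{Plo} gives a relation of degree at most $\prod\delta_i$ when the $i$th variable is given degree $\delta_i$. If the last $k$ degrees all equal 2, this relation has weight at most $2^k$. If not, its weight is at most $2\prod\delta_i\leq2^k$.
\end{proof}

Thus Corollary \ref{rank} follows from Theorem \ref{weight}. We count zeroes in the following larger class of functions, in which the constants of integration on different residue disks $]z[$ are unrelated.

\begin{Definition}\label{length}
A function $G\colon X(\Q_p)\to\Q_p$, not identically zero on any residue disk, has \emph{length at most $m$} if there exist
\begin{itemize}
\item vector bundles with connection $\cO=\cV_0\subset\cV_1\subset\cdots\subset\cV_m=\cV$ on $X_{\Q_p}$ whose successive quotients are trivial connections,
\item a section $\gamma\in H^0(X_{\Q_p},\cV)$, and
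\item for each $z\in X(\F_p)$, a horizontal analytic map $\theta_z\colon\cV|_{]z[}\to\cO_{]z[}$ with $\theta_z(1)=1$,
\end{itemize}
such that $G=\theta_z(\gamma)$ on $]z[$ for all $z$.
\end{Definition}

A nonzero Coleman function of weight at most $m$ has length at most $m$. Indeed, dualising the triple which defines it \cite[\S4.1]{Bet} (compare \cite[Definition 5.4]{Bes}) gives such data, except that $\cV_0$ may be a trivial connection of any rank. The $\theta_z$ are Coleman continuations of one another, so they restrict to the same map $\cV_0\to\cO$, and we push out along this map. By the identity principle \cite{Bes}, the function vanishes identically on no residue disk.

\subsection{Proof of Corollary \ref{cor}}
We have $n_v=1$ at primes of potentially good reduction \cite[\S2.2]{BD19}. Serre's form of the Weil bound gives $\#X(\F_3)\leq4+g\lfloor2\sqrt3\rfloor=3g+4$, and $\#X(\F_3)\leq8$ if $X$ is hyperelliptic. Now apply Theorem \ref{main}(1). \qed

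\section{Counting zeroes with integral differential operators}\label{sec:zeroes}

Let $R$ be the ring of Witt vectors of $\overline{\F}_p$, let $K=R[1/p]$, and let $\cX/R$ be the smooth proper model of $X_K$, with sheaf of differentials $\Omega$. Choose $\infty\in\cX(R)$ whose reduction is not in $X(\F_p)$, and put $L_0=\Omega(\infty)$.

We write $\nu$ for the $p$-adic valuation on $K$, and also for the order of vanishing along the special fibre of a rational section of a vector bundle. If $L$ is a line bundle on $\cX$ and $0\neq u\in H^0(X_K,L)$, let $w_z(u)$ be the order at $z$ of the reduction of $p^{-\nu(u)}u$. Thus $\sum_zw_z(u)\leq\deg L$.

\subsection{The universal connection}
Connections on $\cX$ are allowed a logarithmic pole at $\infty$. Let $\HH^i(\cE)$ be the hypercohomology of $\cE\to\cE\otimes L_0$, and put $H=\HH^1(\cO)$. Since $H^0(L_0)=H^0(\Omega)$ and $H^1(L_0)=0$, we have $H=H^1_{\mathrm{dR}}(\cX/R)$, which is free of rank $2g$ and commutes with base change. For the same reason $\HH^2$ vanishes on unipotent connections.

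We recall a standard construction (compare \cite{Kim09,Had}). Put $\cE_{-1}=0$ and $\cE_0=\cO$. Given $\cE_j$ with $\HH^1(\cE_j)=H^{\otimes(j+1)}$, let
\[
0\to\cE_j\to\cE_{j+1}\to H^{\otimes(j+1)}\otimes\cO\to0
\]
be the extension whose boundary map $H^{\otimes(j+1)}\to\HH^1(\cE_j)$ is the identity. The long exact sequence shows that $\HH^0(\cE_{j+1})=R$, that $\HH^1(\cE_j)\to\HH^1(\cE_{j+1})$ is zero, and that $\HH^1(\cE_{j+1})=H^{\otimes(j+1)}\otimes H$. So the construction continues, and
\begin{equation}\label{twostep}
\cE_j/\cE_{j-2}\cong H^{\otimes(j-1)}\otimes\cE_1\qquad(j\geq1).
\end{equation}
The connection $\cE_1$ has no pole. On either fibre of $\cX$ its only global horizontal sections are the constants, because the boundary map is injective.

For $f\in H^0(X_K,\cE_j\otimes L)$, let $[f]_j$ denote its image in $H^{\otimes j}\otimes H^0(X_K,L)$. We call a section \emph{scalar} if it lies in $\cE_0\otimes L=L$.

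For $z\in X(\F_p)$ choose a parameter $x$, defined over $\Z_p$, with $\widehat\cO_{\cX,z}=R[\![x]\!]$. The $\Q_p$-points of $]z[$ satisfy $|x|\leq|p|$. Choose an $R$-linear retraction of the fibre of $\bigcup\cE_j$ at $x=0$ onto that of $\cE_0$. It extends to a horizontal map $\sigma_z\colon\bigcup\cE_j\otimes R[\![x]\!]\to K[\![x]\!]$ with $\sigma_z(1)=1$.

\begin{Lemma}\label{fz}
Let $G$ have length at most $m$. There are $f_z\in H^0(X_K,\cE_{m-1}\otimes\Omega)$, for $z\in X(\F_p)$, such that $dG=\sigma_z(f_z)$ on $]z[$ and $[f_z]_{m-1}$ is independent of $z$.
\end{Lemma}
\begin{proof}
Put $\cE=\bigcup\cE_j\otimes K$. Then $\HH^0(\cE)=K$ and $\HH^1(\cE)=0$, so $\Hom(-,\cE)$ is exact on unipotent connections. By induction on the rank of $\cV$, the map $\iota\mapsto\sigma_z\circ\iota$ is a bijection from $\Hom(\cV_K,\cE)$ to the set of horizontal maps $\cV\to K[\![x]\!]$. Let $\iota_z$ correspond to $\theta_z$; then $\iota_z(1)=1$.

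By \eqref{twostep}, the horizontal sections of $\cE/\cE_{j-1}$ lie in $\cE_j/\cE_{j-1}$. Hence $\iota_z(\cV_j)\subset\cE_j$, by induction on $j$. Since $\iota_z-\iota_{z'}$ kills $\cV_0$, the same induction shows that it maps $\cV_j$ into $\cE_{j-1}$. The image of $\gamma$ in the trivial bundle $\cV/\cV_{m-1}$ is constant, so $\nabla\gamma$ is a section of $\cV_{m-1}\otimes\Omega$. Take $f_z=\iota_z(\nabla\gamma)$.
\end{proof}

\subsection{Newton polygons}
A differential operator $\cD\colon L\to M$ between line bundles on $\cX$ is \emph{integral of order at most $N$} if locally it has the form $\sum_{i=0}^Nb_i\,\partial^i/i!$ with $b_i\in\cO_\cX$. Here $\partial=d/dx$ for an \'etale coordinate $x$. These are the differential operators on $\cX/R$ in Grothendieck's sense, so the notion is independent of $x$ and stable under composition. Replacing $\partial$ by $\nabla_\partial$ makes $\cD$ act as $\cE_j\otimes L\to\cE_j\otimes M(N\infty)$ on $X_K$, compatibly with horizontal maps.

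For $f\in H^0(X_K,\cE_j\otimes L_0)$, write $\sigma_z(f)=\sum_nC_n(f)x^n\,dx$. Put $\ell(n)=\lfloor\log_pn\rfloor$ for $n\geq1$, and $\ell(0)=0$.

\begin{Lemma}\label{coeff}
Let $f\in H^0(X_K,\cE_j\otimes L_0)$.
\begin{enumerate}
\item For all $n$, we have $\nu(C_n(f))\geq\nu(f)-j\ell(n)$.
\item Let $\cD$ be integral of order at most $N$, and suppose that $u=\cD f$ is a nonzero scalar global section. Then $\nu(C_i(f))\leq\nu(u)$ for some $i\leq N+w_z(u)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The series $\sum c_nx^n$ with $\nu(c_n)\geq-j\ell(n)$ form an $R[\![x]\!]$-module $S_j$. Near $z$, the bundle $\cE_j$ is spanned by $\cE_{j-1}$ and by sections $e$ with $\nabla_\partial e\in\cE_{j-1}$. By induction, $\sigma_z(e)$ is a primitive of an element of $S_{j-1}$ and has integral constant term, so it lies in $S_j$. This proves (1).

For (2), note that $u=\cD(\sigma_zf)$. The coefficient of $x^{w_z(u)}$ in $u$ has valuation $\nu(u)$, and it is an $R$-linear combination of the $C_i(f)$ with $i\leq N+w_z(u)$.
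\end{proof}

Since $H^1(\cX,\cE_{j-1}\otimes L_0)=0$, the map $H^0(\cX,\cE_j\otimes L_0)\to H^{\otimes j}\otimes H^0(\cX,L_0)$ is surjective. So for $G$ of length at most $m$, and a given $z$, we can write
\begin{equation}\label{decomp}
f_z=f_0+\cdots+f_{m-1},\qquad f_j\in H^0(X_K,\cE_j\otimes L_0),\qquad \nu(f_j)=\nu([f_j]_j)=:\nu_j,
\end{equation}
with $\nu_j=+\infty$ if $f_j=0$. The $\nu_j$ depend on the constants of integration, and we have no control over them. The next result shows that none is needed.

\begin{Proposition}\label{count}
Let $m\geq2$. Let $\beta\geq0$ and $B$ be integers, put $\lambda=\ell(B)$, and assume
\begin{equation}\label{Bbig}
B\geq\beta+(m^2-m+1)\lambda+2m.
\end{equation}
Suppose that for each $j$ with $f_j\neq0$ there is an $i\leq\beta$ with
\[
\nu\bigl(C_i(f_0+\cdots+f_j)\bigr)\leq\nu_j+j\lambda.
\]
Then $G$ has at most $\beta+1+(m^2-m+1)\lambda$ zeroes in the disk $|x|\leq|p|$.
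\end{Proposition}
\begin{proof}
If $f_z=0$, then $G$ is a nonzero constant on $]z[$. Otherwise let $j$ be the largest index minimising $\nu_j-j^2\lambda$, and take $i$ as in the hypothesis. For $k>j$, Lemma \ref{coeff}(1) gives
\[
\nu(C_i(f_k))\geq\nu_k-k\lambda>\nu_j+(k^2-k-j^2)\lambda\geq\nu_j+j\lambda.
\]
Hence $\nu(C_i(f_z))\leq\nu_j+j\lambda$. Writing $G=\sum a_nx^n$, we get $\nu(a_{i+1})\leq\nu_j+j\lambda$.

The number $Z$ of zeroes in $|x|\leq|p|$, with multiplicity, is the largest index minimising $\nu(a_n)+n$. Assume $Z\geq1$, and put $\mu=\max(\lambda,\ell(Z))$. For all $k$ we have $\nu_k-k\lambda\geq\nu_k-k^2\lambda\geq\nu_j-j^2\lambda$. So Lemma \ref{coeff}(1) gives
\[
\nu(a_Z)\geq\min_{k<m}\bigl(\nu_k-(k+1)\mu\bigr)\geq\nu_j-(j^2+1)\lambda-m(\mu-\lambda).
\]
From $\nu(a_Z)+Z\leq\nu(a_{i+1})+i+1$ and $j\leq m-1$ we deduce
\[
Z\leq\beta+1+(m^2-m+1)\lambda+m(\mu-\lambda).
\]
If $Z>B$, then $\mu-\lambda\leq1+\log_2(Z/B)\leq1+2(Z-B)/B\leq1+(Z-B)/m$. The last display then gives $B\leq\beta+1+(m^2-m+1)\lambda+m$, contrary to \eqref{Bbig}. So $Z\leq B$ and $\mu=\lambda$.
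\end{proof}

\section{Differential operators of small degree: general case}\label{sec:general}

\subsection{Almost horizontal sections}
A nonzero de Rham class can be exact modulo a high power of $p$ on an open subset of $\cX$; this happens for unit root classes. We first show that its primitives must then have many poles.

\begin{Lemma}\label{horizontal}
Let $e\geq1$ and $c$ be integers with $p^c>e$. Let $y$ be a rational section of $\cE_1$ whose image in $H\otimes\cO$ is a constant $h\in H\setminus pH$. Suppose that for each closed point $z$ of the special fibre there is a rational function $u$, with $\nu(u)\geq c$, such that $y+u$ has at most $e$ poles in $]z[$, counted with multiplicity. Then $\nu(\nabla y)<c$.
\end{Lemma}
\begin{proof}
Suppose that $\nu(\nabla y)\geq c$. Fix $z$ and a parameter $x$ at $z$. Lift $h$ to a section $\tilde h$ of $\cE_1$ near $z$, so that $\nabla\tilde h\in R[\![x]\!]\,dx$, and write $y+u=\tilde h+\psi$. By Weierstrass preparation and division,
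\[
\psi=\psi_++Q_1/Q,\qquad \psi_+\in R[\![x]\!][1/p],
\]
where $Q\in R[x]$ is a distinguished polynomial of degree at most $e$, and $Q_1\in K[x]$ has smaller degree. Expand $Q_1/Q=\sum_{n\geq1}a_nx^{-n}$.

The valuation $\nu$ of a function is the least valuation of a coefficient in such an expansion. Since $\nu(\nabla(y+u))\geq c$, we get $\nu(na_n)\geq c$ for all $n\geq1$. As $e<p^c$, the coefficients $a_1,\ldots,a_e$ lie in $pR$. The $a_n$ satisfy the linear recurrence with monic characteristic polynomial $Q$, so they all lie in $pR$. Thus, at every $z$, the negative part of the expansion of $y-\tilde h$ is divisible by $p$.

If $\nu(y)<0$, the reduction of $p^{-\nu(y)}y$ is therefore a scalar function without poles, hence constant. Subtracting a constant from $y$ then raises $\nu(y)$ and preserves the hypotheses. So we may assume $\nu(y)=0$. Now $y$ reduces to a global horizontal section of $\cE_1$ on the special fibre with nonzero image in $H/pH$, which is impossible.
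\end{proof}

\subsection{Operators from $X\times X$}
For an integer $d$, put
\[
d'=(6g-1)d+8g^2-7g+3.
\]

\begin{Proposition}\label{key}
Let $L$ be a line bundle on $\cX$ of degree $d\geq2g-1$, and let $f\in H^0(X_K,\cE_1\otimes L)$ satisfy $[f]_1\neq0$. There are a line bundle $M$ of degree $d'-3d-1$ and an integral operator $\cD\colon L\to M$ of order at most $3d+1$ such that $\cD$ kills $H^0(X_K,L)$ and the scalar section $\cD f$ satisfies
\[
\nu(\cD f)\leq\nu([f]_1)+\ell(d').
\]
\end{Proposition}
\begin{proof}
Scale $f$ so that $\nu([f]_1)=0$. Write $(s,t)$ for a point of $\cX\times_R\cX$, let $\Delta$ be the diagonal, and let $\pi$ be the projection to $s$. Choose line bundles $M_0$ and $M_1$ on $\cX$ of degrees
\[
e_0=(4g-2)(d+2g-2)+g,\qquad e_1=(2g-2)(d+1)+2g,
\]
and put $M=M_0\otimes M_1$. One checks that $e_0+e_1=d'-3d-1$.

\emph{Step 1: a family of operators.} Let $\mathcal F=(M_0\boxtimes L^{-1})(2d\Delta)$. Adding the copies of $\Delta$ one at a time, and using $\Delta^2=2-2g$, we find on the generic fibre that
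\begin{align*}
\chi(\mathcal F)&=(e_0+1-g)(1-g-d)+\sum_{i=1}^{2d}\bigl(e_0-d-i(2g-2)+1-g\bigr)\\
&=(e_0+1-g)(d+1-g)-2d\bigl((2g-1)d+g-1\bigr)\\
&=4(g-1)^2(d-2g+1)+(d+1-g)>0.
\end{align*}
The degree of $\mathcal F$ on $X_K\times\{t\}$ is $e_0+2d>2g-2$, so $H^2$ vanishes by Serre duality. Hence $\mathcal F$ has a nonzero section $P$. We scale it so that $\nu(P)=0$.

Let $\cA=\pi_*\bigl((\cO\boxtimes\Omega)((d+2)\Delta)\bigr)$. The filtration by order of pole has graded pieces $H^0(\Omega)\otimes\cO$ and $\Omega^{\otimes(1-i)}$ for $2\leq i\leq d+2$. So $\cA\otimes M_1$ is an iterated extension of line bundles of degree at least $2g$, and is generated by its global sections. For $a\in H^0(\cX,\cA\otimes M_1)$, define $\cD_a\colon L\to M$ by
\[
(\cD_a\varphi)(s)=\Res_{t=s}\,a(s,t)P(s,t)\varphi(t).
\]
Take an \'etale coordinate $x$ and put $\tau=x(t)-x(s)$. If the polar part of $aP$ is $\sum_{i=0}^{3d+1}b_i(s)\tau^{-i-1}d\tau$, then $\cD_a=\sum b_i\,\partial^i/i!$. So $\cD_a$ is integral of order at most $3d+1$. It kills $H^0(X_K,L)$ by the residue theorem, and hence $\cD_af$ is scalar.

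Put $c=\ell(d')+1$. We assume that $\nu(\cD_af)\geq c$ for every $a$, and derive a contradiction.

\emph{Step 2: a rational approximation.} Let $\Spec A\subset\cX$ be an affine open which meets the special fibre, has an \'etale coordinate $x$, and trivialises $L$, $M_0$ and $M_1$. Put $A_K=A[1/p]$. Let $\partial_s$ and $\nabla_s$ denote differentiation with respect to $x(s)$, with $t$ fixed. The Taylor expansion
\[
\hat f=\sum_{n\geq0}\frac{(\nabla_\partial^nf)(s)}{n!}\,\tau^n\in\cE_1(A)\otimes_A A_K[\![\tau]\!]
\]
is the unique formal section of $\cE_1\boxtimes L$ along $\Delta$ which restricts to $f$ and satisfies $\nabla_s\hat f=0$. Its image in $H\otimes A_K[\![\tau]\!]$ is the expansion of $[f]_1(t)$, and $\cD_af=\Res_{t=s}aP\hat f$.

Put
\[
\Gamma=H^0(\Spec A\times\cX,\cO(2d\Delta)),\qquad \cQ=\tau^{-2d}A[\![\tau]\!]/\tau^{d+2}A[\![\tau]\!].
\]
Since $2d>2g-2$, the inclusion $\cO(-(d+2)\Delta)\subset\cO(2d\Delta)$ and Serre duality give an exact sequence
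\[
0\to\Gamma\to\cQ\to\cA(A)^\vee\to0,
\]
in which the last map is the residue pairing. Tensor this with $\cE_1(A)[1/p]$. The global sections $a$ generate $\cA(A)$, so our assumption says that the image of $P\hat f$ is scalar and lies in $p^c\cA(A)^\vee$. Lifting this image to $p^c\cQ$, we find $\Phi\in\cE_1(A)\otimes_A\Gamma[1/p]$ such that $\varepsilon=P\hat f-\Phi$ is scalar and
\begin{equation}\label{eps}
\varepsilon\in p^c\tau^{-2d}A[\![\tau]\!]+\tau^{d+2}A_K[\![\tau]\!].
\end{equation}
These conditions determine $\Phi$ modulo $p^c\Gamma$, and do not depend on $x$ or on the trivialisations. The image of $\Phi/P$ in $H\otimes L$ is $[f]_1(t)$.

\emph{Step 3: differentiating the approximation.} Put
\[
\Xi=P^2\,\nabla_s(\Phi/P)=P\,\nabla_s\Phi-(\partial_sP)\,\Phi.
\]
This is scalar, because $[f]_1(t)$ does not depend on $s$. It is thus a section of $(\cO\boxtimes L^{-1})((4d+1)\Delta)$ over $\Spec A_K\times X_K$. Since $\nabla_s\hat f=0$, we have by \eqref{eps}
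\[
\Xi=\varepsilon\,\partial_sP-P\,\partial_s\varepsilon\ \in\ p^cA(\!(\tau)\!)+\tau^{1-d}A_K[\![\tau]\!].
\]
If $\nu(\Xi)<c$, the reduction of $p^{-\nu(\Xi)}\Xi$ is therefore a nonzero section of $(\cO\boxtimes L^{-1})((d-1)\Delta)$. This bundle has degree $-1$ on the fibres of $\pi$, so there is no such section. Hence $\nu(\Xi)\geq c$.

\emph{Step 4: specialising $t$.} As the residue field is algebraically closed, there is a $t_0\in\cX(R)$ for which $P(\cdot,t_0)$ and $[f]_1(t_0)$ are both nonzero modulo $p$. Trivialise $L$ at $t_0$, and put
\[
y_A=\Phi(\cdot,t_0)/P(\cdot,t_0).
\]
This is a rational section of $\cE_1$ with constant image $[f]_1(t_0)\in H\setminus pH$. By Step 3, $\nu(\nabla y_A)\geq c$. On $\Spec A_K$ its polar divisor is bounded by the divisor of the section $P(\cdot,t_0)$ of $M_0(2d\,t_0)$, which has degree $e_0+2d\leq d'<p^c$.

For a second open set $\Spec A'$, the uniqueness of $\Phi$ on the intersection gives $\nu(y_A-y_{A'})\geq c$. These open sets cover the special fibre, so $y_A$ satisfies the hypotheses of Lemma \ref{horizontal} with $e=d'$. This contradicts $\nu(\nabla y_A)\geq c$.
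\end{proof}

\subsection{Iteration}
Following the inductive strategy of \cite[\S5]{Bet}, we remove one integration at a time. Define
\[
d_0=2g-1,\quad d_{j+1}=d_j',\qquad N_0=0,\quad N_{j+1}=N_j+3d_j+1.
\]

\begin{Lemma}\label{iterate}
Let $f\in H^0(X_K,\cE_j\otimes L_0)$ satisfy $[f]_j\neq0$. There are a line bundle $L_j$ of degree $d_j$ and an integral operator $\cD\colon L_0\to L_j$ of order at most $N_j$ such that $\cD$ kills $H^0(X_K,\cE_{j-1}\otimes L_0)$, the section $\cD f$ lies in $H^0(X_K,L_j)$, and
\[
\nu(\cD f)\leq\nu([f]_j)+j\ell(d_j).
\]
\end{Lemma}
\begin{proof}
For $j=0$ take the identity. Let $j\geq1$, let $L$ have degree $d\geq2g-1$, and let $f\in H^0(X_K,\cE_j\otimes L)$ have $[f]_j\neq0$. By \eqref{twostep}, a suitable coordinate on $H^{\otimes(j-1)}$ gives a horizontal map $q\colon\cE_j\to\cE_1$ with $\nu([qf]_1)=\nu([f]_j)$. Apply Proposition \ref{key} to $qf$, obtaining $\cD_1\colon L\to M$. The bundle $L'=M((3d+1)\infty)$ has degree $d'$.

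Since $\cD_1$ kills $H^0(X_K,L)$, it maps $H^0(X_K,\cE_k\otimes L)$ into $H^0(X_K,\cE_{k-1}\otimes L')$ for every $k$. Moreover $\cD_1(qf)$ is a coordinate of $[\cD_1f]_{j-1}$, so
\[
\nu([\cD_1f]_{j-1})\leq\nu([f]_j)+\ell(d').
\]
Perform this step $j$ times, starting from $L_0$, and compose the operators.
\end{proof}

\begin{Proposition}\label{total}
Let $G$ have length at most $m$, where $m\geq2$. Suppose that $B$ and $\lambda=\ell(B)$ satisfy \eqref{Bbig} with $\beta=N_{m-1}+d_{m-1}$. Then the number of zeroes of $G$ in $X(\Q_p)$ is at most
\[
\bigl(N_{m-1}+1+(m^2-m+1)\lambda\bigr)\,\#X(\F_p)+d_{m-1}.
\]
\end{Proposition}
\begin{proof}
If $[f_z]_{m-1}\neq0$, apply Lemma \ref{iterate} to one of the $f_z$. The section $u=\cD f_z$ is independent of $z$, by Lemma \ref{fz}, and we put $w_z=w_z(u)$. If $[f_z]_{m-1}=0$, put $w_z=0$. In both cases $\sum_zw_z\leq d_{m-1}$.

Fix $z$ and a decomposition \eqref{decomp}. We check the hypothesis of Proposition \ref{count} with $\beta=N_{m-1}+w_z$. For $j=m-1$ it follows from Lemma \ref{coeff}(2) applied to $u$. For $j<m-1$, apply Lemmas \ref{iterate} and \ref{coeff}(2) to $f_0+\cdots+f_j$; the resulting index satisfies $i\leq N_j+d_j\leq N_{m-1}$. Now sum over $z$.
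\end{proof}

\begin{proof}[Proof of Theorem \ref{main} part (1)]
Take $m=2$, so that $N_1=6g-2$ and $d_1=20g^2-15g+4$. Take $B=25g^2$. Then $3\lambda\leq6\log_p(5g)\leq12g$, and
\[
N_1+d_1+3\lambda+4\leq20g^2+3g+6\leq B.
\]
By Proposition \ref{total}, a function of length at most 2 has at most
\begin{equation}\label{lengthtwo}
\bigl(6g-1+6\log_p(5g)\bigr)\#X(\F_p)+20g^2-15g+4
\end{equation}
zeroes. By Proposition \ref{input}, this bounds each $\#X(\Q_p)_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
The case $m=2$ follows from \eqref{lengthtwo}, since $\log_p(5g)\leq2g$. Let $m\geq3$. We have $d'+\frac43g\leq6g(d+\frac43g)$, so by induction
\[
d_j+\tfrac43g\leq\tfrac59(6g)^{j+1},\qquad N_j\leq\tfrac53\sum_{i=1}^j(6g)^i\leq2(6g)^j.
\]
Take $B=(6g)^m$. Using $\log_2(6g)\leq2g$ and $m^3\leq3\cdot12^{m-2}$, we find
\[
(m^2-m+1)\lambda+2m\leq m^3\log_2(6g)\leq(6g)^{m-1}.
\]
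As $3(6g)^{m-1}+\frac59(6g)^m\leq B$, Proposition \ref{total} applies. It gives at most $3(6g)^{m-1}\#X(\F_p)+(6g)^m$ zeroes.
\end{proof}

\section{Differential operators of small order: large primes}\label{sec:large}

When $p$ is large, the order of the operator matters more than its degree, and the Wronskian is the better choice. Assume $p>(g+1)^2$. Put $B=(g+1)^3$ and $\lambda=\ell(B)$. Then $\lambda\leq1$, and $\lambda=0$ if $p>(g+1)^3$.

Let $\omega_1,\ldots,\omega_g$ be a basis of $H^0(\cX,\Omega)$. Their Wronskian $W$ is a section of $\Omega^{\otimes g(g+1)/2}$, which has degree $g^3-g$. At a point of the special fibre, the orders of vanishing of the holomorphic differentials are $g$ distinct integers in $[0,2g-2]$. Their Vandermonde determinant is prime to $p$, so $\nu(W)=0$. The operator
\[
\cD\varphi=\Wr(\omega_1,\ldots,\omega_g,\varphi)
\]
is integral of order $g$ and kills $H^0(\Omega)$. It maps $\Omega$ to a line bundle of degree $(g^2-1)(g+2)$.

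\begin{Lemma}\label{wronskian}
If $f\in H^0(X_K,\cE_1\otimes\Omega)$ and $[f]_1\neq0$, then $\nu(\cD f)\leq\nu([f]_1)+\lambda$.
\end{Lemma}
\begin{proof}
Scale so that $[f]_1=\sum h_i\otimes\omega_i$ with all $h_i\in H$ and some $h_i\notin pH$. Trivialise $\Omega$ by $dx$, and define rational sections $y_i$ of $\cE_1$ by
\[
\sum_iy_i\,\partial^n\omega_i=\nabla_\partial^nf\qquad(0\leq n<g).
\]
By Cramer's rule, $Wy_i$ is the Wronskian with $\omega_i$ replaced by $f$. So $y_i$ is independent of $x$, has image $h_i$, and has at most $g^3-g$ poles.

Differentiating these equations shows that $\sum_i(\nabla_\partial y_i)\,\partial^n\omega_i$ is zero for $n<g-1$ and equals $\cD f/W$ for $n=g-1$. Since $\nu(W)=0$, we get $\nu(\nabla y_i)\geq\nu(\cD f)$ for all $i$. Now apply Lemma \ref{horizontal} with $c=\lambda+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} part (2)]
Let $G$ have length at most 2. The section $u=\cD f_z$ is independent of $z$. Put $w_z=w_z(u)$ if $u\neq0$, and $w_z=0$ otherwise. We apply Proposition \ref{count} with $\beta=g+\max(w_z,w_z(W))$. Since $\beta\leq g^3+2g^2-2$, condition \eqref{Bbig} holds.

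For $j=1$ the hypothesis follows from Lemmas \ref{wronskian} and \ref{coeff}(2). For $j=0$, note that $p^{-\nu_0}f_0$ is part of a basis of $H^0(\cX,L_0)=H^0(\cX,\Omega)$. Hence $p^{\nu_0}W$ is the image of $f_0$ under an integral operator of order $g-1$, and Lemma \ref{coeff}(2) applies again. Summing over $z$, the function $G$ has at most
\[
(g+1+3\lambda)\#X(\F_p)+(g^2-1)(g+2)+(g^3-g)
\]
zeroes. The last two terms add up to $2(g-1)(g+1)^2$, and Proposition \ref{input} completes the proof.
\end{proof}

\section{Sharpness of the zero estimates}\label{sec:sharp}

\begin{Proposition}\label{sharp}
Let $X$ and $p$ be as in the introduction, with no hypothesis on $r$.
\begin{enumerate}
\item Some nonzero Coleman function of weight at most $m$ has at least $g+g^2+\cdots+g^m$ zeroes in $X(\Q_p)$.
\item Some function of length at most $2$ has at least $(g+1)\#X(\F_p)$ zeroes in $X(\Q_p)$.
\end{enumerate}
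\end{Proposition}
\begin{proof}
Let $\omega_1,\ldots,\omega_g$ be a basis of $H^0(X_{\Q_p},\Omega)$. The iterated integrals from the base point of the words of length at most $m$ in the $\omega_i$ have weight at most $m$, and are linearly independent \cite{Chen}. They span a space of dimension $1+g+\cdots+g^m$. As $X(\Q_p)$ is infinite, (1) follows.

For (2), let $\cV$ be free on $1,e_1,\ldots,e_g,\gamma$, with $\nabla e_i=\omega_i$ and $\nabla\gamma=\sum e_i\,\omega_i$. Let $I_i$ be a primitive of $\omega_i$ on $]z[$. As $\theta_z$ varies, $\theta_z(\gamma)$ runs over the functions $\frac12\sum I_i^2+\sum c_iI_i+c_0$, none of which is identically zero. Since $1,I_1,\ldots,I_g$ are linearly independent, on each disk we can choose the $c_i$ to give $g+1$ zeroes.
\end{proof}

Together with \eqref{lengthtwo}, this shows that for every $X$ and $p$ the largest number of zeroes of a function of length at most 2 lies between
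\[
\tfrac12\bigl(g\,\#X(\F_p)+g^2\bigr)\qquad\text{and}\qquad20\bigl(g\,\#X(\F_p)+g^2\bigr).
\]
It also shows that the coefficient $g+1$ in Theorem \ref{main}(2) is exact for this class of functions.

For Coleman functions of weight 2, the bound has the right order whenever $\#X(\F_p)=O(g)$, and so for each fixed $p$. We have not been able to decide whether $O(\#X(\F_p)+g^2)$ holds for them uniformly in $p$ and $g$. By Proposition \ref{sharp}(2), a proof would have to use the values of the constants of integration, and not only the differential equation.

\end{document}
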